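\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Sec}{\Sigma_{\mathrm{sec}}}

\begin{document}

\title[Rooted triangulations and moduli]{Rooted triangulations and moduli of stable spherical varieties}
\author{Claude}
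\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all the faces of the equivariant Chow polytope of a polarized spherical variety.
Its vertices correspond to triangulations in which the spherical roots serve as vertices at infinity, and its edges correspond to flips.
We compute the vertices and the multiplicities of the limit cycles.
We deduce that every main component of the Alexeev--Brion moduli space of stable spherical varieties is normalized by the toric variety of a spherical secondary polytope, for an explicit lattice.
For a fixed polarized spherical variety of any rank, Chow stability at level \(k\) can be decided in time polynomial in \(k\).
\end{abstract}

\maketitle

\section{Introduction}

The degenerations of a projective toric variety under rescaling of the coordinates are governed by triangulations.
Kapranov, Sturmfels and Zelevinsky~\cite{KSZ} proved that its Chow polytope is the secondary polytope of~\cite{GKZ}.
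The vertices of this polytope are the regular triangulations of the moment polytope, and its edges are flips.
The multiplicities in a limit cycle are lattice indices.
The associated toric variety normalizes the main component of Alexeev's moduli space of stable toric pairs~\cite{Al}.

Alexeev and Brion extended the moduli theory to compactifications of reductive groups~\cite{AB04}, for which one can use subdivisions invariant under the Weyl group.
They then constructed projective moduli spaces for arbitrary stable spherical varieties over a projective space~\cite{AB06}.
They proved that the spherical varieties and their stable limits form finitely many orbits under the equivariant automorphisms of that projective space.

Recently, Delcroix, Lee and Yotsutani~\cite{DLY} computed the equivariant Chow polytope of a spherical variety as a Minkowski integral, the \emph{spherical secondary polytope}.
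They described the components of the limit cycles, and wrote each face as a Minkowski sum of smaller Chow polytopes.
For horospherical varieties they recovered the description by triangulations.
In general, their examples show that a vertex may have non-simplicial cells, that two vertices may have the same cells and the same active weights, and that a single simplex may give a face of positive dimension.

In this article, we show that the description by triangulations holds for all spherical varieties, provided one triangulates a larger object.
Let \((X,L)\) be a polarized spherical \(G\)-variety of dimension \(n\) and rank \(r\), with moment polytope \(\Delta\) and set of spherical roots \(\Sigma\).
Let \(\pi:X\to\mathbb P(V)\) be the finite morphism defined by a base-point-free family \((W_{\lambda_j})_{j\in J}\) of irreducible summands of \(H^0(X,L)\), repetitions being allowed.
Write \(\Sec\subset\mathbb R^J\) for its spherical secondary polytope.
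We consider the vector configuration
\[
\mathcal A:\qquad a_j=(1,\lambda_j)\quad(j\in J),\qquad a_\alpha=(0,-\alpha)\quad(\alpha\in\Sigma).
\]
A subset \(S\) of \(J\sqcup\Sigma\) determines a polyhedron
\[
P_S=\conv\{\lambda_j: j\in S\}-\cone(S\cap\Sigma).
\]
We call \(S\) \emph{visible} if \(P_S\cap\Delta\) has dimension \(r\).
A \emph{rooted subdivision} is the set of visible maximal cells of a regular subdivision of \(\mathcal A\).
It is a \emph{rooted triangulation} if all these cells are linearly independent.

\begin{thm}[Faces of the Chow polytope]
\label{main_faces}
The poset of nonempty faces of \(\Sec\) is isomorphic to the poset of rooted subdivisions, ordered by refinement.
The dimension of \(\Sec\) is \(|J|+|\Sigma|-r-1\).
Its vertices correspond to rooted triangulations, and its edges to flips.
The vertex associated with \(\mathcal T\) has coordinates
\[
\Phi(\mathcal T)_j=(n+1)!\sum_{S\in\mathcal T,\ j\in S}\ \int_{P_S\cap\Delta}\beta_{S,j}\,d\mu_{\mathrm{DH}},
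\]
where \(\beta_{S,j}(x)\) is the coefficient of \(a_j\) when \((1,x)\) is written in the basis \(S\).
\end{thm}

Invisible cells could in principle hide some of the flips of \(\mathcal A\).
We show in Theorem~\ref{thm:comparison} that this does not happen if each color is positive on at most one spherical root, as is the case for symmetric varieties.
The normal fan of \(\Sec\) is then the ordinary secondary fan of \(\mathcal A\).

Let \(\Gamma\) be the weight lattice of the section ring of \(L\), including the degree.
Each cell \(S\) of a rooted subdivision gives a component \(Y_S\) of the limit cycle.
Let \(\Xi_S\subset\Gamma\) be the group generated by the multiplication tails that survive on this cell, and let \(\Xi\) be the group generated by all tails.

\begin{thm}[Multiplicities]
\label{main_mult}
The limit of \(\pi_*[X]\) associated with a rooted subdivision \(\mathcal S\) is
\[
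\sum_{S\in\mathcal S}\Bigl[\Gamma:\Xi_S+\sum_{j\in S\cap J}\mathbb Za_j\Bigr]\,[Y_S].
\]
\end{thm}

Our third result concerns moduli.
Let \(\mathcal M_X\) be the closure, in the moduli space of Alexeev and Brion, of the set of all finite equivariant morphisms \(X\to\mathbb P(V)\) inducing the polarization \(L\).
Every irreducible component of the closure of the locus of spherical varieties is of this form.

\begin{thm}[Main components]
\label{main_moduli}
The normalization of \(\mathcal M_X\) is the projective toric variety associated with the polytope \(\Sec\) and the character lattice
\[
\Bigl\{c\in\mathbb Z^J:\ \sum_{j\in J}c_ja_j\in\Xi\Bigr\}.
\]
The cycle map from \(\mathcal M_X\) to the Chow variety is finite and birational onto its image.
\end{thm}

Finally, the vertex formula gives a finite test for Chow stability in every rank.
For fixed \((X,L)\), the test at level \(k\) can be run in time polynomial in \(k\), see Corollary~\ref{cor:test}.

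Our results concern one embedding at a time.
They do not settle asymptotic Chow stability in higher rank, or the effective Yau--Tian--Donaldson problem~\cite{De}.
The proofs take the Chow polytope formula and the degenerations of~\cite{DLY} as input.
The polyhedral arguments follow the theory of fiber polytopes~\cite{BS} and of secondary fans of vector configurations~\cite{BGS,DRS}.

The article is organized as follows.
Section~\ref{sec:spherical} collects the results we use.
Section~\ref{sec:rooted} introduces rooted subdivisions.
Theorem~\ref{main_faces} is proved in Section~\ref{sec:faces}, together with the comparison of fans and the stability test.
Sections~\ref{sec:degen} and~\ref{sec:moduli} contain the proofs of Theorems~\ref{main_mult} and~\ref{main_moduli}.
Section~\ref{sec:examples} gives examples.

\section{Spherical varieties and their Chow polytopes}
\label{sec:spherical}

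\subsection{The section ring}

Let \(G\) be a complex connected reductive group with Borel subgroup \(B\).
Let \(X\) be a projective spherical \(G\)-variety with weight lattice \(M\), and let \(L\) be an ample \(G\)-linearized line bundle.
Choose a rational \(B\)-eigensection of \(L\), with weight \(\chi\) and divisor \(\sum n_DD\).
Set
\[
\Gamma=\{(k,\mu): k\in\mathbb Z,\ \mu\in k\chi+M\}.
\]
We identify \(M\) with \(\{0\}\times M\), and a point \(x\in\chi+M_{\mathbb R}\) with \((1,x)\in\Gamma_{\mathbb R}\).

Each \(B\)-stable prime divisor \(D\) defines an element \(\nu_D\in\Hom(M,\mathbb Z)\) and a linear form
\(\rho_D(k,\mu)=\langle\nu_D,\mu-k\chi\rangle+kn_D\).
By~\cite{Br}, the moment polytope and the section ring are
\begin{equation}\label{eq:Delta}
\Delta=\{x:\rho_D(x)\geq0\text{ for all }D\},
\qquad
R=\bigoplus_{v\in\Gamma\cap\cone(\Delta)}W_v.
\end{equation}
Here \(W_{(k,\mu)}\subset H^0(X,L^{\otimes k})\) is irreducible of highest weight \(\mu\).
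The Duistermaat--Heckman measure \(\mu_{\mathrm{DH}}\) on \(\Delta\) has total mass \(L^n/n!\).
Its density is a rational polynomial, positive on the relative interior of \(\Delta\).

The spherical roots form a linearly independent set \(\Sigma\subset M\).
The valuation cone \(\mathcal V\) consists of the linear forms that are nonpositive on \(\Sigma\).
It contains \(\nu_D\) when \(D\) is \(G\)-stable.
If \(W_{v+v'-\gamma}\subset W_vW_{v'}\), we call \(\gamma\) a \emph{tail} of the pair \((v,v')\).
Zero is a tail of every pair, and all tails belong to \(\cone(\Sigma)\), see~\cite{Kn91}.

\subsection{The Chow polytope and the degenerations}

Fix a finite family of weights \((\lambda_j)_{j\in J}\) occurring in \(H^0(X,L)\), and put \(V=\bigoplus_jW_{\lambda_j}^*\).
We assume that the natural map \(V^*\to H^0(X,L)\) has no base point.
By~\cite[Proposition~4.1]{DLY}, this means that
\begin{equation}\label{eq:bpf}
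\Delta\subset\conv\{\lambda_j\}-\cone(\Sigma),
\end{equation}
and the resulting morphism \(\pi:X\to\mathbb P(V)\) is finite.
The torus \(\mathbb T=(\mathbb C^*)^J\) rescales the summands of \(V\).
We write \(\zeta_h\) for its cocharacter given by \(h\in\mathbb Z^J\).

For \(x\in\Delta\) and \(h\in\mathbb R^J\), set
\[
K_x=\Bigl\{p\in\mathbb R^J_{\geq0}:\sum p_j=1,\ \sum p_j\lambda_j-x\in\cone(\Sigma)\Bigr\},
\qquad
g_h(x)=\max_{p\in K_x}\langle p,h\rangle.
\]
We extend \(g_h\) to \(\cone(\Delta)\) by homogeneity.
The spherical secondary polytope is
\[
\Sec=(n+1)!\int_\Delta K_x\,d\mu_{\mathrm{DH}}(x).
\]
The integral is the set of integrals of measurable selections of \((K_x)\).
Equivalently, \(\Sec\) has support function \(h\mapsto(n+1)!\int_\Delta g_h\,d\mu_{\mathrm{DH}}\).

\begin{thm}[{\cite[Theorem~5.1, Lemma~5.2, Theorem~8.2 and \S8.2]{DLY}}]
\label{thm:DLY}
Assume that the \(\lambda_j\) are distinct.
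\begin{enumerate}[label=(\roman*)]
\item The \(\mathbb T\)-weight polytope of the Chow form of \(\pi_*[X]\) is \(\Sec\).
\item Let \(h\in\mathbb Z^J\) be sufficiently divisible. Then
\[
\mathcal R_h=\bigoplus_v\tau^{-g_h(v)}W_v\,\mathbb C[\tau]\subset R[\tau,\tau^{-1}]
\]
is an algebra, finite over the subalgebra generated by \(\tau\) and the spaces \(\tau^{-h_j}W_{\lambda_j}\).
These spaces make \(\Proj\mathcal R_h\) a flat family of stable spherical varieties over \(\mathbb P(V)\), with fiber \((X,\zeta_h(\tau)^{-1}\circ\pi)\) at \(\tau\neq0\).
\item The components of the special fiber are the varieties \(\Proj A_\sigma\), where \(\sigma\) runs over the maximal domains of affinity of \(g_h\) on \(\Delta\).
Here \(A_\sigma\) is the quotient of \(\mathcal R_h/(\tau)\) by the summands \(W_v\) with \(v\notin\cone(\sigma)\), and it is a normal domain.
The limit of \(\zeta_h(t)\cdot\pi_*[X]\) as \(t\to\infty\) is the sum of the push-forwards of these components.
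\end{enumerate}
\end{thm}

\begin{lem}\label{lem:repetitions}
Theorem~\ref{thm:DLY} remains true when the \(\lambda_j\) are not distinct.
\end{lem}

\begin{proof}
Let \(\bar\pi:X\to\mathbb P(\bar V)\) be defined by the set of distinct weights.
Then \(\pi=\iota\circ\bar\pi\), where \(\iota:\bar V\to V\) is the diagonal inclusion.
Put \(\bar h_\lambda=\max\{h_j:\lambda_j=\lambda\}\).
We have \(g_h=g_{\bar h}\), and \(h\) and \(\bar h\) define the same subalgebra in~(ii).
This gives~(ii) and the description of the components.

Moreover, \(\zeta_h(t)\circ\iota=\iota_t\circ\zeta_{\bar h}(t)\), where the linear maps \(\iota_t\) converge to an injective map as \(t\to\infty\).
The limit cycle for \(h\) is therefore the image of the limit cycle for \(\bar h\) under this map.
The two Chow forms grow like the same power of \(t\), so the support functions of their weight polytopes take the same value at \(h\) and \(\bar h\).
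This gives the remaining assertions.
\end{proof}

\section{Rooted subdivisions}
\label{sec:rooted}

We index the configuration \(\mathcal A\subset\Gamma\) by \(J\sqcup\Sigma\).
It spans \(\Gamma_{\mathbb R}\), by~\eqref{eq:bpf}.
For \(S\subset J\sqcup\Sigma\), let \(\cone(S)\) be the cone generated by the \(a_i\), \(i\in S\).
Its slice at height one is \(P_S\).

A \emph{representation} of \(v\in\Gamma_{\mathbb R}\) is an expression \(v=\sum_ip_ia_i\) with \(p_i\geq0\) for all \(i\in J\sqcup\Sigma\).
Since \(\Sigma\) is linearly independent, a representation is determined by its coefficients indexed by \(J\).
Thus \(K_x\) is exactly the set of representations of \(x\).
For the same reason, the space of linear relations among the \(a_i\), \(i\in S\), embeds in \(\mathbb R^J\).
We denote its image by \(\Rel(S)\).

Extend each \(h\in\mathbb R^J\) by setting \(h_\alpha=0\) for \(\alpha\in\Sigma\).
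Every height function on \(\mathcal A\) has this form after subtracting a linear function.
Consider the pointed polyhedron
\[
Q_h=\{\ell\in\Gamma_{\mathbb R}^*:\ \ell(a_i)\geq h_i\text{ for all }i\in J\sqcup\Sigma\}.
\]
The inequalities indexed by \(\Sigma\) say that the slope of \(\ell\) belongs to \(\mathcal V\).

\begin{defn}
A \emph{maximal cell} of \(h\) is a set \(S=\{i:\ell_S(a_i)=h_i\}\), where \(\ell_S\) is a vertex of \(Q_h\).
The \emph{rooted subdivision} \(\mathcal S(h)\) is the set of maximal cells \(S\) such that \(\dim(P_S\cap\Delta)=r\).
We say that \(\mathcal S'\) \emph{refines} \(\mathcal S\) if every element of \(\mathcal S'\) is contained in an element of \(\mathcal S\).
\end{defn}

A maximal cell spans \(\Gamma_{\mathbb R}\).
By linear programming duality, \(g_h(v)\) is the minimum of the numbers \(\ell_S(v)\), for every \(v\in\cone(\Delta)\).

\begin{lem}\label{lem:slackness}
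Let \(S\) be a maximal cell of \(h\), and let \(v\in\cone(\Delta)\).
\begin{enumerate}[label=(\roman*)]
\item We have \(g_h(v)=\ell_S(v)\) if and only if \(v\in\cone(S)\).
In this case, the representations of \(v\) maximizing \(\langle\cdot,h\rangle\) are those supported on \(S\).
\item The polytopes \(P_S\cap\Delta\), for \(S\in\mathcal S(h)\), are the maximal domains of affinity of \(g_h\).
They cover \(\Delta\) and have disjoint interiors.
\item For \(j\in J\), we have \(g_h(a_j)=h_j\) if and only if \(j\) belongs to an element of \(\mathcal S(h)\).
\end{enumerate}
\end{lem}

\begin{proof}
For every representation \(p\) of \(v\),
\[
\ell_S(v)-\langle p,h\rangle=\sum_ip_i\bigl(\ell_S(a_i)-h_i\bigr).
\]
The right-hand side is nonnegative, and it vanishes exactly when \(p\) is supported on \(S\).
This proves~(i).
Assertion~(ii) follows, because the forms \(\ell_S\) are distinct.

For~(iii), we have \(\lambda_j\in\Delta\), so there is \(S\in\mathcal S(h)\) with \(g_h(a_j)=\ell_S(a_j)\).
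If \(g_h(a_j)=h_j\), then \(j\in S\).
Conversely, if \(j\) belongs to a maximal cell \(S'\), then \(g_h(a_j)=\ell_{S'}(a_j)=h_j\) by~(i).
\end{proof}

\section{Faces of the spherical secondary polytope}
\label{sec:faces}

\subsection{The face poset}

Write \(\Face_h\) for the face on which \(\langle\cdot,h\rangle\) is maximal.
For \(x\in P_S\), let \(K_{S,x}\subset K_x\) be the set of representations supported on \(S\).

\begin{lem}\label{lem:face}
We have
\[
\Face_h(\Sec)=(n+1)!\sum_{S\in\mathcal S(h)}\int_{P_S\cap\Delta}K_{S,x}\,d\mu_{\mathrm{DH}}(x).
\]
The direction space of this face is \(\sum_{S\in\mathcal S(h)}\Rel(S)\).
\end{lem}

\begin{proof}
Let \(p(x)\in K_x\) be a measurable selection.
Since \(\langle p(x),h\rangle\leq g_h(x)\), it defines a point of \(\Face_h(\Sec)\) if and only if equality holds almost everywhere.
Lemma~\ref{lem:slackness} now gives the formula.

A point \(x\) in the interior of \(P_S\) has a representation with support exactly \(S\).
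Hence the direction space of \(K_{S,x}\) is \(\Rel(S)\).
The width of the face with respect to a linear form is a positive multiple of the integral of the widths of the \(K_{S,x}\).
Each \(P_S\cap\Delta\) has positive measure.
So this width vanishes if and only if the form annihilates every \(\Rel(S)\).
\end{proof}

A \emph{circuit} is a minimal dependent subset \(Z\) of \(\mathcal A\).
It supports a relation \(c\), unique up to a scalar, and we write \(Z^\pm=\{i:\pm c_i>0\}\).
Suppose that \(Z\) is the only circuit contained in a cell of a rooted subdivision \(\mathcal S\).
Define \(\mathcal S^\pm\) by replacing every \(S\in\mathcal S\) containing \(Z\) by the visible sets among the \(S\setminus\{i\}\), \(i\in Z^\pm\).
We call the passage from \(\mathcal S^-\) to \(\mathcal S^+\) a \emph{flip}.

\begin{proof}[Proof of Theorem~\ref{main_faces}]
If \(\mathcal S(h')\) refines \(\mathcal S(h)\), then \(\Face_{h'}(\Sec)\subset\Face_h(\Sec)\) by Lemma~\ref{lem:face}.

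Conversely, assume this inclusion.
Let \(p(x)\) be the barycenter of the polytope \(\Face_{h'}(K_x)\).
This measurable selection defines a point of \(\Face_{h'}(\Sec)\), hence of \(\Face_h(\Sec)\).
Therefore \(p(x)\in\Face_h(K_x)\) for almost every \(x\).
Given \(S'\in\mathcal S(h')\), choose such an \(x\) in the interior of \(P_{S'}\cap\Delta\), and choose \(S\in\mathcal S(h)\) with \(x\in P_S\).
The representation \(p(x)\) is in the relative interior of \(K_{S',x}\), so its support is \(S'\).
By Lemma~\ref{lem:slackness}, \(S'\subset S\).

No maximal cell of \(h\) contains another one, so refinement is a partial order.
We have thus obtained the isomorphism of posets.
For \(h=0\), the only maximal cell is \(J\sqcup\Sigma\), and its space of relations has dimension \(|J|+|\Sigma|-r-1\).

By Lemma~\ref{lem:face}, a face is a point if and only if \(\Rel(S)=0\) for all its cells, that is, if and only if they are bases.
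In this case \(K_{S,x}\) is the single point with coordinates \(\beta_{S,j}(x)\).
This gives the formula for \(\Phi(\mathcal T)\).

The space \(\Rel(S)\) is spanned by the relations of the circuits contained in \(S\), and distinct circuits have non-proportional relations.
Hence \(\Face_h(\Sec)\) is an edge if and only if the cells of \(\mathcal S=\mathcal S(h)\) contain exactly one circuit \(Z\).
Choose \(h'\) with \(\langle c,h'\rangle>0\).
The endpoints of the edge are exposed by \(h\pm\varepsilon h'\), for small \(\varepsilon>0\).

Each maximal cell of \(h+\varepsilon h'\) is a spanning subset of a maximal cell \(S\) of \(h\), and it can be visible only if \(S\) is.
A cell \(S\in\mathcal S\) which is a basis is unchanged.
If \(S\supset Z\), then \(S\) is no longer a cell, and its proper spanning subsets are the \(S\setminus\{i\}\) with \(i\in Z\).
The linear form \(\ell\) interpolating \(h+\varepsilon h'\) on such a subset satisfies
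\[
c_i\bigl(\ell(a_i)-h_i-\varepsilon h'_i\bigr)=-\varepsilon\langle c,h'\rangle.
\]
The inequalities outside \(S\) remain strict.
So \(S\setminus\{i\}\) is a maximal cell exactly when \(i\in Z^-\).
Thus \(\mathcal S(h+\varepsilon h')=\mathcal S^-\), and likewise \(\mathcal S(h-\varepsilon h')=\mathcal S^+\).
\end{proof}

\subsection{Comparison with the classical secondary fan}

The secondary fan of \(\mathcal A\) groups the heights according to the set of all their maximal cells, visible or not.
Its open chambers consist of the heights whose maximal cells are all bases~\cite{BGS,DRS}.
By Theorem~\ref{main_faces}, it refines the normal fan of \(\Sec\).

\begin{thm}\label{thm:comparison}
Assume that, for each color \(D\), there is at most one \(\alpha\in\Sigma\) with \(\langle\nu_D,\alpha\rangle>0\).
Then the normal fan of \(\Sec\) is the secondary fan of \(\mathcal A\).
\end{thm}

The hypothesis is automatic if \(|\Sigma|\leq1\).
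It also holds for symmetric varieties, whose colors map to positive multiples of the simple restricted coroots~\cite{Vu}.

\begin{proof}
Let \(Z\) be a circuit contained in a maximal cell of \(h\).
It is enough to show that \(Z\) is contained in a visible cell.
Indeed, no wall of the secondary fan can then meet an open chamber of the normal fan.

The set \(Z\cap J\) is nonempty, since \(\Sigma\) is independent.
Write the relation of \(Z\) as
\[
\sum_{j\in Z\cap J}c_ja_j=\gamma^+-\gamma^-,
\qquad
\gamma^\pm=\sum_{\alpha\in Z^\pm\cap\Sigma}|c_\alpha|\,\alpha.
\]
Let \(x\in\Delta\) be the average of the \(\lambda_j\), \(j\in Z\cap J\).

Suppose that \(\rho_D(x)=0\) for a \(B\)-stable prime divisor \(D\).
Then \(\rho_D(a_j)=0\) for all \(j\in Z\cap J\), so \(\langle\nu_D,\gamma^+\rangle=\langle\nu_D,\gamma^-\rangle\).
The form \(\nu_D\) is positive on at most one spherical root, whether or not \(D\) is a color.
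Since \(\gamma^+\) and \(\gamma^-\) involve disjoint sets of roots, their common value is nonpositive.

By~\eqref{eq:Delta}, the point \(y=x-\varepsilon(\gamma^++\gamma^-)\) therefore belongs to \(\Delta\) for small \(\varepsilon>0\).
It has a representation with support exactly \(Z\).
This representation maximizes \(\langle\cdot,h\rangle\), because \(Z\) lies in a maximal cell.
Choose \(S\in\mathcal S(h)\) with \(y\in P_S\).
Lemma~\ref{lem:slackness} gives \(Z\subset S\).
\end{proof}

\subsection{A finite test for Chow stability}

Suppose that \(L^{\otimes k}\) is very ample, and apply the above to its complete linear system.
Let \(\mathbf b_k\in\mathbb R^J\) be the vector proportional to \((\dim W_{\lambda_j})_j\) whose coordinates add up to \((n+1)k^nL^n\).

\begin{cor}\label{cor:test}
The embedding defined by \(L^{\otimes k}\) is Chow semistable if and only if \(\mathbf b_k\) is a convex combination of the vectors \(\Phi(\mathcal T)\).
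It is Chow polystable if and only if all the coefficients can be taken positive.
For fixed \((X,L)\), both properties can be decided in time polynomial in \(k\).
\end{cor}

\begin{proof}
By~\cite[Proposition~6.1]{DLY}, the two properties mean that \(\mathbf b_k\) belongs to \(\Sec\), respectively to its relative interior.
The first two assertions follow from Theorem~\ref{main_faces}.

We have \(|J|=O(k^r)\).
The vertices of \(\Sec\) are weights of the Chow form, hence integer vectors with entries \(O(k^n)\).
Given a rational \(h\), perturb it lexicographically so that it exposes a vertex of \(\Face_h(\Sec)\).
One finds the corresponding rooted triangulation by examining the polynomially many subsets of \(\mathcal A\) with \(r+1\) elements.
One then computes \(\Phi(\mathcal T)\) by integrating polynomials of fixed degree over rational polytopes of fixed dimension.
Thus linear optimization over \(\Sec\) takes polynomial time.

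By the equivalence of optimization and separation~\cite[Chapter~6]{GLS}, so does the membership problem.
The facets of \(\Sec\) have inequalities of polynomial encoding length.
Hence \(\mathbf b_k\) is in the relative interior if and only if \(\mathbf b_k\pm\varepsilon c\in\Sec\) for all \(c\) in a basis of \(\Rel(J\sqcup\Sigma)\) made of circuit relations, where \(\varepsilon>0\) is a suitable rational number of polynomial encoding length.
\end{proof}

\section{Degenerations and their multiplicities}
\label{sec:degen}

\subsection{The special fiber}

Let \(h\in\mathbb Z^J\) be sufficiently divisible.
As a graded \(G\)-module, \(\mathcal R_h/(\tau)\) is identified with \(R\).

\begin{prop}\label{prop:special}
The special fiber of \(\Proj\mathcal R_h\), together with its morphism to \(\mathbb P(V)\), depends only on \(\mathcal S(h)\).
\end{prop}

\begin{proof}
Let \(\gamma\) be a tail of \((v,v')\), and put \(w=v+v'-\gamma\).
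The component \(W_v\otimes W_{v'}\to W_w\) of the product of \(R\) is retained in \(\mathcal R_h/(\tau)\) if \(g_h(w)=g_h(v)+g_h(v')\).
Otherwise it becomes zero.
Choose \(S\in\mathcal S(h)\) with \(w\in\cone(S)\).
Then
\[
g_h(w)=\ell_S(v)+\ell_S(v')+\ell_S(-\gamma)\geq g_h(v)+g_h(v').
\]
By Lemma~\ref{lem:slackness}, equality holds if and only if
\begin{equation}\label{eq:survive}
v,v'\in\cone(S)\quad\text{and}\quad\gamma\in\cone(S\cap\Sigma).
\end{equation}
Hence the multiplication depends only on \(\mathcal S(h)\).

The morphism to \(\mathbb P(V)\) is given by the classes of the spaces \(\tau^{-h_j}W_{\lambda_j}\).
On the \(j\)-th summand of \(V^*\), the resulting map is the identity if \(g_h(a_j)=h_j\), and is zero otherwise.
By Lemma~\ref{lem:slackness}(iii), it also depends only on \(\mathcal S(h)\).
\end{proof}

For \(S\in\mathcal S(h)\), write \(A_S\) for the algebra \(A_\sigma\) with \(\sigma=P_S\cap\Delta\), and \(Y_S\) for the image of \(\Proj A_S\) in \(\mathbb P(V)\).
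By~\eqref{eq:survive}, the tails of \(A_S\) are the tails of pairs \(v,v'\in\cone(S)\) which belong to \(\cone(S\cap\Sigma)\).
They generate the group \(\Xi_S\) of the introduction.

\subsection{Degrees of equivariant finite maps}

Put \(\widetilde G=\mathbb C^*\times G\), the first factor acting through the grading.

\begin{lem}\label{lem:Galois}
Let \(A\) be a finitely generated normal graded domain which is multiplicity-free under \(\widetilde G\).
Let \(\Gamma\) be its weight lattice, and let \(\Xi_A\) be the group generated by its tails.
Let \(A'\subset A\) be generated by a nonempty family of summands \(W_{a_j}\) of degree one, and assume that \(A\) is finite over \(A'\).
\begin{enumerate}[label=(\roman*)]
\item The group of \(\widetilde G\)-automorphisms of \(A\) is \(\Hom(\Gamma/\Xi_A,\mathbb C^*)\).
\item Every \(\widetilde G\)-automorphism of \(A'\) extends to \(A\).
\item The degree of \(\Proj A\to\Proj A'\) is \([\Gamma:\Xi_A+\sum_j\mathbb Za_j]\).
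\end{enumerate}
\end{lem}

\begin{proof}
Assertion~(i) is well known~\cite{Kn96}.
An equivariant automorphism acts on each \(W_v\) by a scalar.
By considering products of highest weight vectors, we see that these scalars define a character of \(\Gamma\).
Such a character respects the whole multiplication if and only if it is trivial on the tails.

The morphism \(\Spec A\to\Spec A'\) restricts to a finite map \(\widetilde G/H\to\widetilde G/H'\) between the open orbits.
The spherical subgroups \(H\subset H'\) have the same identity component \(H^\circ\).
Let \(N\) be its normalizer.
The quotient \(N/H^\circ\) is diagonalizable~\cite[\S5.2]{BP}, hence abelian.
It follows that \(N\) is the normalizer of both \(H\) and \(H'\).

The equivariant automorphism groups of \(\Frac A\) and \(\Frac A'\) are therefore \(N/H\) and \(N/H'\).
The first maps onto the second, and the field extension is Galois with group \(H'/H\).
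Since \(A\) is the integral closure of \(A'\) in \(\Frac A\), every field automorphism preserving \(A'\) preserves \(A\).
This proves~(ii).

It also identifies the Galois group with the group of characters of \(\Gamma/\Xi_A\) that are trivial on the \(a_j\).
Finally, if \(s\in A'\) is a nonzero element of degree one, the two fraction fields are obtained from the function fields of \(\Proj A\) and \(\Proj A'\) by adjoining the transcendental element \(s\).
This proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_mult}]
The \(j\)-th summand of \(V^*\) has nonzero image in \(A_S\) if and only if \(g_h(a_j)=h_j\) and \(a_j\in\cone(S)\).
By Lemma~\ref{lem:slackness}, this means that \(j\in S\).
Thus the homogeneous coordinate ring of \(Y_S\) is the subalgebra of \(A_S\) generated by the \(W_{a_j}\), \(j\in S\cap J\).
The result follows from Theorem~\ref{thm:DLY}(iii) and Lemma~\ref{lem:Galois}(iii).
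\end{proof}

\begin{rem}
By results of Knop~\cite{Kn96} and Losev~\cite{Lo}, the group \(\Xi_S\) has a basis obtained from \(S\cap\Sigma\) by doubling some of its elements.
Losev determines which ones from the combinatorial invariants of \(\Spec A_S\).
For a rooted triangulation, the multiplicity of \(Y_S\) is therefore \(|\det_\Gamma(S)|\) multiplied by a power of two.
\end{rem}

\section{Moduli of stable spherical varieties}
\label{sec:moduli}

We use the following results of~\cite{AB06}.
The stable spherical varieties over \(\mathbb P(V)\) of the same type as \((X,\pi)\) have a projective coarse moduli space \(\mathcal M\).
The equivariant automorphism group of \(\mathbb P(V)\) acts on \(\mathcal M\), and the spherical varieties form finitely many orbits.
The push-forward cycle defines an equivariant morphism to the Chow variety.

An equivariant morphism \(X\to\mathbb P(V)\) inducing \(L\) is given by a \(G\)-linear map \(V^*\to H^0(X,L)\), that is, by one scalar for each \(j\in J\).
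Hence \(\mathcal M_X\) is the closure of the orbit \(\mathbb T\cdot[X,\pi]\).
Our form of \(V\) involves no loss of generality, since a summand of \(V^*\) that does not occur in \(H^0(X,L)\) is always sent to zero.
By the finiteness just recalled, the closure of the locus of spherical varieties in \(\mathcal M\) is a finite union of varieties \(\mathcal M_X\).

\begin{lem}\label{lem:stabilizer}
The point \([X,\pi]\) and the cycle \(\pi_*[X]\) have the same stabilizer in \(\mathbb T\).
It is the image of the homomorphism
\[
\Hom(\Gamma/\Xi,\mathbb C^*)\longrightarrow\mathbb T,\qquad\theta\longmapsto(\theta(a_j))_{j\in J}.
\]
\end{lem}

\begin{proof}
Each \(\theta\) defines an equivariant automorphism of \(R\), so its image fixes \([X,\pi]\).
An element fixing \([X,\pi]\) fixes its cycle.
Finally, suppose that \(t\in\mathbb T\) fixes the cycle.
Then \(t\) preserves the affine cone over \(\pi(X)\).
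It induces a \(\widetilde G\)-automorphism of the coordinate ring of this cone, acting on \(W_{a_j}\) by \(t_j\).
By Lemma~\ref{lem:Galois}, this automorphism comes from some \(\theta\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_moduli}]
Let \(\mathcal N\) be the normalization of \(\mathcal M_X\).
Let \(\mathcal N'\) be the normalization of the closure of \(\mathbb T\cdot\pi_*[X]\) in the Chow variety.
By Lemma~\ref{lem:stabilizer}, both are complete toric varieties for the same quotient of \(\mathbb T\), whose character lattice is the one in the statement.
The cycle map induces a birational toric morphism \(\mathcal N\to\mathcal N'\).

We pull both fans back to \(\mathbb R^J\), using limits as \(t\to\infty\).
By Theorem~\ref{thm:DLY}(i), the fan of \(\mathcal N'\) is the normal fan of \(\Sec\).
The fan of \(\mathcal N\) refines it.

Let \(C\) be an open chamber of the normal fan.
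By Theorem~\ref{main_faces}, \(\mathcal S(h)\) is constant on \(C\).
For integral \(h\in C\), the limit of \(\zeta_h(t)\cdot[X,\pi]\) is unchanged when \(h\) is replaced by a positive multiple.
It is therefore the special fiber described in Theorem~\ref{thm:DLY}(ii).
By Proposition~\ref{prop:special}, it is a point \(m\in\mathcal M_X\) independent of \(h\).

The point \(m\) is fixed by every cocharacter in \(C\), hence by \(\mathbb T\).
Its fiber in \(\mathcal N\) is finite, so it consists of fixed points.
Thus every rational point of \(C\) lies in an open chamber of the fan of \(\mathcal N\).
Since the walls of this fan are rational, none of them meets \(C\).

The two fans therefore coincide, and \(\mathcal N\to\mathcal N'\) is an isomorphism.
In particular, the cycle map on \(\mathcal M_X\) is finite and birational onto its image.
\end{proof}

\section{Examples}
\label{sec:examples}

The polytopes in the first three examples were computed in~\cite[\S4.3]{DLY} by integrating the sets \(K_x\).
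We identify their rooted triangulations.

\begin{exa}[Rank one]
Let \(X\) be non-horospherical of rank one, with spherical root \(\alpha\).
Let \(\lambda_1,\ldots,\lambda_m\) be distinct weights, listed in decreasing order along \(\alpha\).
A triangulation of \(\mathcal A\) is given by indices \(1=i_1<\cdots<i_q\).
Its cells are the pairs \(\{i_s,i_{s+1}\}\) and the half-line \(\{i_q,\alpha\}\).
All these triangulations are regular.
By Theorem~\ref{thm:comparison}, \(\Sec\) has dimension \(m-1\) and \(2^{m-1}\) vertices.

For the anticanonical blow-up of \(\mathbb P^2\times\mathbb P^2\) along the diagonal, we have \(m=3\).
The subsets \(\{1\}\), \(\{1,2\}\), \(\{1,3\}\) and \(\{1,2,3\}\) give respectively
\[
(1680,0,0),\quad(606,1074,0),\quad(1056,0,624),\quad(606,900,174).
\]
\end{exa}

\begin{exa}[A doubled root]
Let \(X=\mathbb P^1\times\mathbb P^1\), with the diagonal action of \(\mathrm{SL}_2\) and \(L=\mathcal O(1,1)\).
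Let \(\alpha\) be the positive root.
Then \(M=\mathbb Z\alpha\), \(\Sigma=\{\alpha\}\), and the weights are \(\lambda_1=\alpha\) and \(\lambda_2=0\).
The two rooted triangulations have one cell each, namely \(\{1,2\}\) and \(\{1,\alpha\}\).
Both cells are bases of \(\Gamma\).
The first gives a quadric cone with multiplicity one.
For the second, \(\Xi_S=2\mathbb Z\alpha\), and the limit is a double plane.
\end{exa}

\begin{exa}[Invisible cells]
Consider the quadric \(\{q_U+q_W=0\}\subset\mathbb P(U\oplus W)\) under \(\mathrm{SO}(U)\times\mathrm{SO}(W)\), where \(U\) and \(W\) have dimension at least three.
Its weights are \(\lambda_U,\lambda_W\), its spherical roots are \(\alpha_U=2\lambda_U\) and \(\alpha_W=2\lambda_W\), and \(\Delta=\conv(0,\lambda_U,\lambda_W)\).
The configuration \(\mathcal A\) is a circuit, with relation
\[
2a_U+a_{\alpha_U}=2a_W+a_{\alpha_W}.
\]
One of its two triangulations has cells \(\{U,W,\alpha_U\}\) and \(\{U,\alpha_U,\alpha_W\}\).
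The first cell is a half-strip containing \(\Delta\), and the second is invisible.
The other triangulation is obtained by exchanging \(U\) and \(W\).
This explains why the two vertices of the Chow polytope both induce the trivial decomposition of \(\Delta\).
\end{exa}

\begin{exa}[Grassmannians]
The Grassmannian \(\operatorname{Gr}(m,2m)\) is an equivariant compactification of \(\mathrm{GL}_m\).
For its Pl\"ucker embedding we have \(M=\mathbb Z^m\).
Up to translation, the weights and the spherical roots are
\[
\lambda_i=e_1+\cdots+e_i\quad(0\leq i\leq m),\qquad\alpha_i=e_i-e_{i+1}\quad(0<i<m).
\]
The moment polytope is a simplex whose only weights are its vertices.
Nevertheless, \(\Sec\) has dimension \(m-1\), since the relations of \(\mathcal A\) have the basis
\[
a_{i-1}+a_{i+1}-2a_i-a_{\alpha_i}=0\qquad(0<i<m).
\]
Theorem~\ref{thm:comparison} applies.
For \(m=3\), the Gale dual of \(\mathcal A\) consists of the vectors
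\[
(1,0),\quad(-2,1),\quad(1,-2),\quad(0,1),\quad(-1,0),\quad(0,-1).
\]
They span six distinct rays, which are the rays of the secondary fan.
The equivariant Chow polytope of \(\operatorname{Gr}(3,6)\) is therefore a hexagon, and the normalization of \(\mathcal M_X\) is a toric surface with six fixed points.
\end{exa}

\end{document}
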